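# A Simpler Proof of the Sublinear Energy Gap of `TerracedZonal` on $\mathbb S^2$

Claude

*Autonomous unpublished manuscript*

## Abstract

Smale's seventh problem concerns the efficient construction of $N$ points on the sphere with nearly minimal logarithmic energy. Kabra et al. recently gave a construction, `TerracedZonal`, that arranges the points in terraces of equally populated latitude rings. Under a locality assumption, they showed that its energy lies $C_1N^{2/3}+o(N^{2/3})$ above the Brauchart–Hardin–Saff benchmark, with $C_1\approx0.026225$. Their proof combines a continuum limit for a family of cost functions with a structural study of the optimal terraces.

We give a shorter, self-contained proof for the same algorithm, with the same assumption and the same constant. The two parts of the cost obey a product inequality, and $C_1$ comes from the equality case of the AM–GM inequality. An averaging argument controls the algorithm's greedy repair loop, so the structural study is not needed.

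## 1 Introduction

The logarithmic energy of $X_N=\{\mathbf x_1,\dots,\mathbf x_N\}\subset\mathbb S^2$ is

$$E(X_N)=\sum_{i<j}\log\frac1{\|\mathbf x_i-\mathbf x_j\|}.$$

Smale [Sma98] asked whether one can come within $O(\log N)$ of its minimum in polynomial time. The natural benchmark is the expansion of Brauchart, Hardin, and Saff [BHS12],

$$E_{\rm BHS}(N)=\tfrac12\bigl(\tfrac12-\log2\bigr)N^2-\tfrac14N\log N+\tfrac12C_{\rm BHS}N,\qquad C_{\rm BHS}=2\log2+\tfrac12\log\tfrac23+3\log\frac{\sqrt\pi}{\Gamma(1/3)}.$$

Bétermin and Sandier [BS18] showed that the minimum is at most $E_{\rm BHS}(N)+o(N)$, and a recent preprint [Ope26] announces the matching lower bound. We use neither result.

Kabra et al. [KDK+26] constructed points whose *excess* $E(X_N)-E_{\rm BHS}(N)$ is $C_1N^{2/3}+o(N^{2/3})$ under an assumption called locality (A). Their algorithm chooses ring populations that minimize a stretching cost $P$ plus a multiple $\lambda S$ of a seam weight $S$. A greedy loop then repairs the total number of points. Locality (A) expresses the excess as a *different* linear combination of $P$ and $S$. One must therefore determine $P$ and $S$ separately, and do so after the repair.

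### 1.1 Why the Existing Proof Is Long

The only earlier proof we know is the one in [KDK+26]. It has three parts.

1. **Structure of the optimal terraces** (Lemmas D.1 and D.2 there). Each terrace population is shown to lie within $O(1)$ of its mean ideal value, so that only $O(N^{1/2})$ points need repair. This uses a cancellation special to the exponents in the stretching cost, and a terrace-splitting argument with explicit numerical constants. The splitting argument has polar, mid-latitude, and equatorial cases, and the calculations for two of them are omitted.
2. **A continuum limit for every seam price** (Lemma E.4). The minimum of $P+\lambda S$ is found as a function of $\lambda$. This uses $N$-dependent regions and cuts arbitrary terraces into pieces adapted to the local optimal length.
3. **Differentiation in the seam price** (Appendix E.3). The value of $S$ is extracted by varying $\lambda$.

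### 1.2 Resolution via a Product Bound and Averaging

Two observations replace these parts.

- **The product $PS^2$ does not see the terrace length.** If a narrow band of latitudes contains $T$ terraces, its stretching cost is at least a multiple of $T^{-2}$, and its seam weight is a multiple of $T$. So $T$ cancels from $PS^2$, and Hölder's inequality adds up the bands. One competitor, at one value of $\lambda$, then forces equality in AM–GM and determines both $P$ and $S$.
- **The repair loop has a cheap move.** If points are missing, the rings are underpopulated on average. Raising a suitably chosen terrace therefore costs almost nothing, and the same holds for lowering one when there is a surplus. The cost is $o(N^{-1/6})$ per point, so the trivial bound $O(N^{5/6})$ on the number of points to repair is enough.

The first observation adapts the classical derivation of the Panter–Dite formula in quantization theory [PD51, GN98]. Related results on jump-penalized approximation and on staircase minimizers are in [BKL+09, GP22]. The optimal terrace length in our competitor, and the accounting of the repair by cost per point, come from [KDK+26].

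### 1.3 Main Results

(i) **The same theorem (Theorem 3.3).** We prove Theorem 4.3 of [KDK+26] as stated there. Locality (A) is a hypothesis of that theorem and remains one here. We take only definitions from [KDK+26].

(ii) **A complete analysis of the repair (Lemma 3.2).** The original proof takes for granted that a one-ring polar terrace offers a move of bounded cost throughout the loop. We do not need this. Our analysis covers the loop's fallback move and every way of breaking ties.

## 2 The `TerracedZonal` Algorithm

Throughout, $N$ is large, and implied constants are absolute unless they carry a subscript.

### 2.1 Stage 1: Ring Populations

**1. Rings.** Let $C_0=\sqrt{2\pi\sqrt3}$ and $\theta_{\rm cap}=\arccos(1-2/N)$. There are $K=\operatorname{round}\bigl((\pi-2\theta_{\rm cap})\sqrt N/C_0\bigr)$ rings. Put $h=(\pi-2\theta_{\rm cap})/K$. The equal-area *ideal population* of ring $k=0,\dots,K-1$ is

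$$y_k=R\sin\theta_k,\qquad\theta_k=\theta_{\rm cap}+(k+\tfrac12)h,\qquad R=N\sin(h/2).$$

Thus $h\sim C_0N^{-1/2}$, $R\sim\frac12C_0N^{1/2}$, and $Rh\to\pi\sqrt3$. The sequence $(y_k)$ is concave, with $\sum_ky_k=N-2$, $y_k\ge1$, and $|y_{k+1}-y_k|\le6$.

**2. Stretching and seams.** For positive integers $m=(m_0,\dots,m_{K-1})$, a *terrace* is a maximal constant run, and a *seam* is a boundary between terraces. Define

$$\psi(x,y)=\frac{(x-y)^2}{4y^{1/3}x^{2/3}},\qquad P(m)=\sum_k\psi(m_k,y_k),\qquad S(m)=\sum_{k:\,m_k\ne m_{k-1}}\frac{y_{k-1}+y_k}2.$$

**3. Minimization.** Let $\lambda=c_{\rm step}=\log(1+e^{-\pi\sqrt3})\approx0.0043241$. A dynamic program finds a minimizer $m^\circ$ of $P+\lambda S$ in the *window* $|m_k-\operatorname{round}(y_k)|\le w$, where $w=\max(20,\operatorname{round}(0.65N^{1/3}))$.

**4. Repair.** Write $N-2-\sum_km_k=\sigma D$, with $\sigma=\pm1$ and *residual* $D\ge0$. By the window constraint, the residual of $m^\circ$ satisfies

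$$D_0\le\sum_k|m_k^\circ-y_k|\le K(w+1)=O(N^{5/6}).\tag{1}$$

The loop maintains a list of *blocks* of consecutive rings with a common population. Initially these are the terraces of $m^\circ$. There are two kinds of move.

- A *block move* adds $\sigma$ to the population of a block.
- A *boundary move* passes an end ring of a block with at least two rings to the adjacent block. The ring takes the population of its new block.

A move is *admissible* if it keeps the populations positive and changes $\sum_km_k$ by $\sigma j$ with $1\le j\le D$. Its *price* is the change in $P$ divided by $j$.

While $D>0$, the loop makes an admissible move of least price. If there is none, it makes a *peel*: it adds $\sigma$ to the first ring of some block with at least two rings, keeping the population positive, and this ring becomes a new block. Since $K\le N-2$, some block can always be moved or peeled, so the loop terminates. Each $m_k$ changes only in the direction $\sigma$. We call the output $m^\star$.

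### 2.2 Stages 2–3: Placing the Points

The set $X_N$ consists of both poles and, for each $k$, a regular $m_k^\star$-gon at height

$$z_k=\frac1{N-1}\Bigl(\sum_{j>k}m_j^\star-\sum_{j<k}m_j^\star\Bigr).$$

This polygon has a vertex at longitude $2\pi\alpha_k$, where $\alpha_0=0$ and $\alpha_k-\alpha_{k-1}=1/(2\operatorname{lcm}(m^\star_{k-1},m^\star_k))$. As in the original theorem, we take $X_N$ before the algorithm's final relaxation of the heights.

## 3 Accuracy Analysis

We state two lemmas and deduce the theorem from them. Appendix A proves both lemmas in full, without using (A). Put

$$p=\Bigl(\frac{\lambda^2C_0^2}{1536}\Bigr)^{1/3}\int_0^\pi(\cos^2\theta\,\sin\theta)^{1/3}\,d\theta=\Bigl(\frac{\lambda^2C_0^2}{1536}\Bigr)^{1/3}B\bigl(\tfrac23,\tfrac56\bigr)\approx0.008792.\tag{2}$$

The constant called $C(c_{\rm step})$ in [KDK+26] equals $3p$.

### 3.1 Stretching Against Seams

**Lemma 3.1 (Product Bound and Competitor).**

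(i) *For any populations $m$ with $P(m),S(m)=O(N^{2/3})$,*
$$P(m)\,\bigl(\tfrac\lambda2S(m)\bigr)^2\ge(p^3-o(1))\,N^2.$$

(ii) *The minimizer satisfies $P(m^\circ)+\lambda S(m^\circ)\le(3p+o(1))\,N^{2/3}$.*

*Proof idea.* Fix finitely many narrow bands of latitude. For (i), apply Hölder's inequality across them. For (ii), cut each band into runs of equal length.

### 3.2 The Repair Is Negligible

**Lemma 3.2 (Cost of the Repair).** *We have $P(m^\star)\le P(m^\circ)+o(N^{2/3})$ and $S(m^\star)\le S(m^\circ)+o(N^{2/3})$.*

*Proof idea.* Averaging supplies a cheap move until fewer than $N^{3/8}$ points remain, and these are too few to matter. The greedy rule keeps seams from drifting to much larger rings, and the residual halves between peels.

### 3.3 Locality and the Constant $C_1$

Let $c_{\rm seam}=\sum_{d\ge1}d\log\bigl(1-(-1)^de^{-\pi\sqrt3\,d}\bigr)\approx0.0042867$. In our notation, the assumption of [KDK+26] reads as follows.

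**(A)** *Locality.* $\quad E(X_N)-E_{\rm BHS}(N)=P(m^\star)+c_{\rm seam}S(m^\star)+o(N^{2/3})$.

**Theorem 3.3 (The $N^{2/3}$ Excess; Kabra et al.).** *If (A) holds, then*

$$E(X_N)-E_{\rm BHS}(N)=C_1N^{2/3}+o(N^{2/3}),\qquad C_1=\Bigl(1+\frac{2c_{\rm seam}}{c_{\rm step}}\Bigr)p\approx0.026225.$$

*Proof.* By Lemmas 3.1(ii) and 3.2, the pair $N^{-2/3}\bigl(P(m^\star),\frac\lambda2S(m^\star)\bigr)$ is bounded, and each of its limit points $(a,b)$ satisfies $a+2b\le3p$. Lemma 3.1(i) gives $ab^2\ge p^3$. Hence

$$p\le(ab^2)^{1/3}\le\frac{a+b+b}3\le p.$$

Equality in AM–GM forces $a=b=p$. So $P(m^\star)\sim pN^{2/3}$ and $S(m^\star)\sim(2p/\lambda)N^{2/3}$, and (A) gives the claim. ∎

## 4 Conclusion and Future Work

The constant $C_1$ is determined by one product inequality and one competitor, without a description of the individual optimal terraces. The proof gives the asymptotics of $P(m^\star)$ and $S(m^\star)$ unconditionally, and uses locality only in its last line. Proving (A) is the remaining step toward an unconditional theorem.

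## A Proofs for the Accuracy Analysis

### A.1 Elementary Estimates

**One ring.** We have $\psi(x,y)=y\,\psi(x/y,1)$. With $s=y/x$,

$$\partial_x\psi(x,y)=\frac{1-s}2\cdot\frac{2+s}{3s^{1/3}}=\tfrac16\bigl(2s^{-1/3}-s^{2/3}-s^{5/3}\bigr).\tag{3}$$

The right side is strictly decreasing in $s$. So $\psi$ is strictly convex in $x$ with its minimum at $x=y$, and $\partial_x\psi$ is strictly decreasing in $y$. Since $0\le2+s-3s^{1/3}\le2|1-s|$ and $\psi=x(1-s)^2/(4s^{1/3})$, we also have

$$\bigl|x\,\partial_x\psi-\tfrac12(x-y)\bigr|\le\tfrac43\psi,\qquad\text{and}\qquad-\partial_x\psi\ge\tfrac12(s-1)\ \text{ if }s\ge1.\tag{4}$$

**One run of rings.** The *band* of an interval $I\subset[0,\pi]$ is the set of rings with $\theta_k\in I$. Let $y^-,y^+$ be the infimum and supremum of $R\sin\theta$ on $I$, and let $d^-,d^+$ be those of $Rh|\cos\theta|$. Within the band, the mean value theorem gives $d^-|i-j|\le|y_i-y_j|\le d^+|i-j|$.

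Take $L$ consecutive rings of the band, with mean ideal population $\bar y$. The identity $\sum_k(y_k-\bar y)^2=\frac1L\sum_{i<j}(y_i-y_j)^2$ yields

$$\tfrac1{12}(d^-)^2(L^3-L)\le\sum_k(y_k-\bar y)^2\le\tfrac1{12}(d^+)^2L^3.\tag{5}$$

Suppose these rings share a population $M$. Replacing $M$ by $\min(M,y^+)$ increases no $\psi(M,y_k)$ and makes every denominator at most $4y^+$. Hence, whatever $M$ is,

$$\sum_k\psi(M,y_k)\ge\frac{(d^-)^2}{48y^+}\,(L^3-L).\tag{6}$$

### A.2 Proof of Lemma 3.1

Fix a small $\varepsilon>0$ and partition $[\varepsilon,\pi-\varepsilon]$ into finitely many equal intervals $I$ of length at most $\varepsilon^2$. The band of $I$ has $n_I\sim|I|/h$ rings, and $y^+/y^-=1+O(\varepsilon)$ on it. The remaining rings form two *caps*. Put

$$f_I^\pm=\bigl(\lambda^2(d^\pm)^2y^+/192\bigr)^{1/3}.$$

Since $Rh^{-1/3}\sim\frac12C_0^{2/3}N^{2/3}$, convergence of Riemann sums to the integral in (2) gives, for either sign,

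$$\lim_{\varepsilon\to0}\ \lim_{N\to\infty}N^{-2/3}\sum_In_If_I^\pm=p.\tag{7}$$

*Part (i).* Suppose the band of $I$ meets $T$ terraces. The lengths of the $T$ intersections satisfy $\sum L^3\ge n_I^3/T^2$. Let $P_I$ be the stretching cost of the band and $S_I$ the weight of its $T-1$ inner seams. Using (6) for the first inequality,

$$P_I+O_\varepsilon(1)\ge\frac{(d^-)^2n_I^3}{48y^+T^2},\qquad S_I+R\ge Ty^-.$$

Multiplying eliminates $T$:

$$\bigl(P_I+O_\varepsilon(1)\bigr)^{1/3}\bigl(\tfrac\lambda2(S_I+R)\bigr)^{2/3}\ge(1-O(\varepsilon))\,n_If_I^-.$$

Sum over $I$ and apply Hölder's inequality to obtain

$$\bigl(P+O_\varepsilon(1)\bigr)^{1/3}\bigl(\tfrac\lambda2S+O_\varepsilon(N^{1/2})\bigr)^{2/3}\ge(1-O(\varepsilon))\sum_In_If_I^-.$$

Divide by $N^{2/3}$, let $N\to\infty$ and then $\varepsilon\to0$, and use (7).

*Part (ii).* We build a competitor in the window. Cut each band into runs of

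$$L=\bigl\lceil(24\lambda)^{1/3}(y^+/d^+)^{2/3}\bigr\rceil$$

rings, the last run possibly shorter. Give each run the integer population nearest its mean $\bar y$. This lies in the window: since $R^3h\sim\frac32\pi^2N$,

$$|m_k-y_k|\le\tfrac12d^+(L-1)+\tfrac12\le(3\lambda R^3h)^{1/3}+\tfrac12<0.58\,N^{1/3}.$$

By (5), the stretching cost of the band is at most

$$(1+o(1))\,\frac{n_I(d^+L)^2}{48y^-}=(1+O(\varepsilon)+o(1))\,n_If_I^+.$$

Its inner seams cost at most $\lambda y^+n_I/L\le2n_If_I^+$. The seams at the ends of the bands cost $O_\varepsilon(N^{1/2})$ in total.

In the caps we have $y_k\le\varepsilon R$, and we round up to a cube: $m_k=\lceil y_k^{1/3}\rceil^3$. Then $0\le m_k-y_k\le7y_k^{2/3}$, so $m_k$ lies in the window if $\varepsilon$ is small. A cap has $O(\varepsilon K)$ rings, each costing $O(R^{1/3})$. It has $O(R^{1/3})$ seams, each of weight at most $\varepsilon R$. The caps therefore cost $O(\varepsilon N^{2/3})$.

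Adding these costs and using (7) proves (ii). ∎

### A.3 Proof of Lemma 3.2

We use three quick consequences of the minimality of $m^\circ$.

- **(M1)** $P(m^\circ)+\lambda S(m^\circ)\le0.03N^{2/3}$, by Lemma 3.1(ii).
- **(M2)** $m_k^\circ=\Theta(y_k)$. Resetting ring $k$ to $\operatorname{round}(y_k)$ adds at most two seams, so $\psi(m_k^\circ,y_k)=O(y_k)$. Thus $\psi(m_k^\circ/y_k,1)=O(1)$.
- **(M3)** The population of a terrace of $m^\circ$ exceeds its largest $y_k$ by at most $1$. Otherwise, lowering it by $1$ would stay in the window and reduce the cost.

Let $\ell=N^{3/8}$, and let $m$ denote the current state of the loop. Steps 1 and 2 bound $P$, and Steps 3 and 4 bound $S$.

*Step 1: a cheap move.* We claim that if $D\ge\ell$ and $P(m)\le N^{2/3}$, then some admissible block move has price at most

$$\mu=c\,N^{-1/6}/\log N,$$

where $c>0$ is an absolute constant.

Call a block *long* if it has more than $\ell$ rings. Intersect the blocks with the two bands $\pm\cos\theta\ge1/\log N$. By (6), the lengths of the resulting pieces satisfy $\sum L^3=O(N^{7/6}\log^2N)$. So the pieces longer than $\ell$ contain $O(N^{5/12}\log^2N)$ rings. Any other ring of a long block lies in the gap between the two bands, or within $\ell$ rings of that gap. Hence long blocks contain $O(K/\log N)$ rings.

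Put $x_k=m_k+\sigma$, and let $U$ be the set of rings outside long blocks with $x_k\ge1$. It is a union of blocks whose block moves are admissible. Weight each of these blocks by the sum of its $x_k$. The weighted average of their prices is

$$\frac{\sum_{k\in U}x_k\,[\psi(x_k,y_k)-\psi(m_k,y_k)]}{\sum_{k\in U}x_k}.\tag{8}$$

The denominator is $N-o(N)$. Indeed, $\sum_k|x_k-y_k|=O(N^{5/6})$ by (1), the $y_k$ in long blocks sum to $o(N)$, and the other omitted rings have $x_k=0$.

For the numerator, combine convexity, (4), and the bound $\psi(x_k,y_k)\le4\psi(m_k,y_k)+1$, which holds because $x_k\ge m_k/2$. They give

$$x_k[\psi(x_k,y_k)-\psi(m_k,y_k)]\le\sigma x_k\,\partial_x\psi(x_k,y_k)\le\tfrac\sigma2(m_k-y_k)+O\bigl(1+\psi(m_k,y_k)\bigr).$$

Over all rings, $\sigma(m_k-y_k)$ sums to $-D<0$. Therefore

$$\sum_{k\in U}\sigma(m_k-y_k)\le\sum_{k\notin U}\sigma(y_k-m_k)=O(wK/\log N),$$

where the last expression is an upper bound. Here we used that $\sigma(y_k-m_k)\le\sigma(y_k-m_k^\circ)\le w+1$ for every ring, and that $\sigma(y_k-m_k)=1-y_k\le0$ when $x_k=0$. The numerator of (8) is thus at most $O(N^{5/6}/\log N)$, which proves the claim.

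By (1), $\mu D_0=o(N^{2/3})$. Starting from (M1), induction now shows that every move made with $D\ge\ell$ has price at most $\mu$, and that after each such move

$$P(m)\le P(m^\circ)+\mu D_0\le N^{2/3}.$$

*Step 2: the last $\ell$ points.* Let $m'$ be the first state with $D<\ell$. We show that $P(m^\star)\le P(m')+O(N^{5/8})$, however the remaining points are distributed.

If $\sigma=1$, the bound $\psi(m_k'/y_k,1)\le P(m')\le N^{2/3}$ gives $m_k^\star/y_k\le m'_k/y_k+\ell=O(N^{1/2})$. By (3), each added point costs at most $O(N^{1/6})$, and $\ell N^{1/6}\le N^{5/8}$.

If $\sigma=-1$, we first check that $y_k=O(m_k')$. For a ring not yet changed, this is (M2). Otherwise, the last move that changed ring $k$ lowered some consecutive rings, of mean ideal population $\bar y$, from $a$ to $b=m_k'$. For each of these rings $i$, (M2) gives $a=O(y_i)$. So (3) and (4) give $-\partial_x\psi(x,y_i)\ge y_i/(2x)-O(1)$ for $x\le a$. Integrate over $[b,a]$ and average over $i$. Since the price was at most $\mu$,

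$$\bar y\,\log(a/b)=O(a-b).$$

As $a=O(\bar y)$, this gives $a=O(b)$. As $\log(a/b)\ge(a-b)/a$, it also gives $\bar y=O(a)$. A positive concave sequence is at most three times its mean, so $y_k\le3\bar y=O(b)$, as required.

Now suppose ring $k$ loses $j$ further points. If $j\le m_k'/2$, then $\partial_x\psi$ stays bounded and the cost is $O(j)$. Otherwise $y_k=O(j)$, and the cost is at most $\psi(1,y_k)=O(j^{5/3})$. The total over all rings is $O(\ell^{5/3})=O(N^{5/8})$.

Together with Step 1, this proves the bound on $P(m^\star)$.

*Step 3: seams while $D\ge K$.* Let $\tilde S$ be the sum of $\frac12(y_{k-1}+y_k)$ over all block boundaries. Then $S\le\tilde S$, with equality at the start. By Step 1, no peel occurs while $D\ge K$, so each block descends from a terrace $t$ of $m^\circ$. Let $Y_t$ be the largest $y_k$ on that terrace. We claim that the smallest $y_k$ on the block stays at most

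$$(1+2\mu)(Y_t+1)+6.\tag{9}$$

This minimum can rise only when the block, of population $M$ say, gives away a ring $k$ whose $y_k$ is strictly smaller than all its others. The new minimum is then at most $y_k+6$.

If $\sigma=1$, such a move is never chosen. By convexity, its price is at least $\psi(M+1,y_k)-\psi(M,y_k)$. This difference is strictly decreasing in $y_k$, so it exceeds its average over the block. That average is the price of the block move, which is admissible because $D\ge K$.

If $\sigma=-1$, the price is at least $-\partial_x\psi(M,y_k)$ and at most $\mu$. So $y_k\le(1+2\mu)M$ by (4), while $M\le Y_t+1$ by (M3). This proves the claim.

The weight of the boundary preceding a block of $L$ rings is within $6L$ of every $y_k$ on that block. Hence the sum of the block minima is $\tilde S+O(K)$, and $\sum_tY_t=S(m^\circ)+O(K)$. Summing (9), we find that when $D$ first falls below $K$,

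$$\tilde S\le(1+2\mu)S(m^\circ)+O(K)=S(m^\circ)+o(N^{2/3}).$$

*Step 4: seams once $D<K$.* Fewer than $K$ moves remain. A block move leaves $\tilde S$ unchanged, a boundary move adds at most $6$, and a peel adds at most $R$. It suffices to show that there are $O(\log N)$ peels.

Suppose a peel at residual $D$ splits a block $B'$ off a block $B$, and the next peel occurs at residual $D'$. Before the first peel, $B$ had more than $D$ rings, since its block move was inadmissible. That peel and each later move lower the residual by at least $1$ and shorten $B$ by at most one ring. So $B$ stays longer than the residual, and its population does not change.

Each of these steps changes the population of $B'$ by $0$ or $\sigma$. At the second peel, the population of $B'$ minus that of $B$ is therefore $\sigma j$, with $1\le j\le D-D'$. The block $B$ has at least two rings, yet passing a ring from $B$ to $B'$ is inadmissible. Hence $j>D'$, and so $D'<D/2$. ∎

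**Remark A.1 (Running Time).** In [KDK+26], the bound $D_0=O(N^{1/2})$ also enters the running time. The weaker bound (1) suffices there too, if the candidate moves are kept in a heap. A move that lowers $D$ by $j$ alters $O(1)$ candidates, whose prices can be updated in $O(j)$ operations. An inadmissible candidate can be discarded until it is next altered, and each peel costs $O(K)$ operations. The loop then takes $O(N^{5/6}\log N)=o(N)$ operations.
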